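# Debiased Learning of Adversarial Low-Rank Markov Decision Processes

Claude

*Autonomous unpublished manuscript*

**Abstract**

Large decision problems often have dynamics that run through a few unknown features. We give a learning rule for such low-rank Markov decision processes when an oblivious adversary chooses the losses and only the losses incurred are observed. With rank $d$, horizon $H$, $A$ actions, and a class $\Phi$ of candidate features, its regret over $T$ episodes is $\tilde O\big(d^4H^{7/2}\sqrt{AT(dH+\log|\Phi|)}\big)$. No model for the distribution of next states is needed. The best previous rate for this problem was $T^{2/3}$, and the exponent $1/2$ cannot be improved.

The rule evaluates policies with an orthogonal moment function. We show that its weights can have bounded absolute mean at every state and small variance on average. We select the regressors to be balanced by cross-fit specification tests, and show that these tests reject only $O(dH\log T)$ times.

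Keywords: Orthogonal moments, cross-fitting, low-rank MDP, adversarial losses, bandit feedback, regret.

## 1. Introduction

Sequential decisions are often based on high dimensional states, of which only a few unknown features affect the future. Examples are states generated from a small latent variable and dynamics that are sparse in a large dictionary. The low-rank Markov decision process (MDP) of Agarwal et al. (2020) is a standard model for such problems. This paper shows how to learn in that model at the optimal rate in the number of episodes, when losses change arbitrarily and the learner sees only the losses it incurs.

Liu, Mhammedi, Wei, and Zimmert (2024) formulated this problem. Transitions and losses are linear in an unknown feature map from a known class $\Phi$. The learner is *model-free*, meaning that it is given no class containing the next state distributions. Regret should be polynomial in $d$, $H$, $A$, and $\log|\Phi|$, and free of the number of states. They obtained regret of order $T^{2/3}$ with unrestricted computation and $T^{4/5}$ with an oracle-efficient algorithm. To our knowledge $T^{2/3}$ has remained the best rate. We obtain $\sqrt T$, which matches the lower bound for a two armed bandit (Auer et al., 2002).

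Our estimator can be expressed through the construction of Chernozhukov, Escanciano, Ichimura, Newey, and Robins (2020). They remove the effect of a first step on a moment condition by adding its influence function. They obtain the weights in that correction from the orthogonality equations, and they cross-fit so that estimated functions need not lie in a small class.

These ideas have three counterparts in our rule. First, we write the value of a policy as a functional of one regression per state, whose regressors describe the policy that was played. The orthogonal moment does not depend on the regression coefficients, which the adversary may change in every episode. Second, we solve the orthogonality equations under a bound on the absolute mean of the weights. Errors in the regressors then cause little bias even for policies that are almost never played. Third, we use held out episodes to test whether the regressors are adequate for the weights actually in use. Every rejection supplies a new regressor, and low rank limits the number of rejections.

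The result is statistical. Like the $T^{2/3}$ algorithm, ours enumerates a policy class and is not computationally efficient. We bound expected regret against an oblivious adversary, and we do not claim that the powers of $d$ and $H$ are optimal.

Adversarial MDPs with known features are now well understood. Jin et al. (2020) obtained $\sqrt T$ regret in the tabular case, and Li and Tsuchiya (2026) found the minimax rate. For linear MDPs, Liu, Wei, and Zimmert (2023) obtained $\sqrt T$ regret. Liu, Wei, and Zhou (2026) did so in polynomial time; see also Kulkarni et al. (2026) and Levy et al. (2026). Applying these results to the concatenation of all candidate features gives bounds polynomial in $|\Phi|$. Ours depends on $\sqrt{\log|\Phi|}$.

With unknown features, Xie et al. (2023) obtained $\sqrt T$ regret for fixed losses. Zhao et al. (2023) obtained $T^{5/6}$ for fully observed adversarial losses. Liu, Wei, and Zimmert (2025a, 2025b) gave general theories for fixed dynamics with adversarial losses. Their model-based bounds can be of order $\sqrt T$, but depend on the size of a class containing the whole transition kernel. Their model-free bounds use full information or known loss features. None of these is available here.

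Several of our tools come from earlier work. Exponential weighting of policies, with estimated mean features and a bonus, is as in Liu, Wei, and Zimmert (2023). The confidence sets are those of Jin, Liu, and Miryoosefi (2021), and we sum their widths as Xie et al. (2023) do. Balancing weights chosen by convex programming appear in Zubizarreta (2015) and Chernozhukov, Newey, and Singh (2022). Lemma 1 builds on the $L_1$ sensitivity bound familiar from Dasgupta et al. (2009). Adding test functions until a representation fits is used by Modi et al. (2024) and Mhammedi et al. (2023), and the term "core test" is from Littman, Sutton, and Singh (2001). Reusing held out data while they report nothing new is an idea of Blum and Hardt (2015) and Dwork et al. (2015). The contributions of this paper are the state by state orthogonal moment, the reduction of its bias to bounded tests that can be audited, and the resulting regret bound.

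Section 2 sets out the model and the learner. Section 3 constructs the weights, Section 4 the first step estimators, and Section 5 the regressors. Section 6 bounds the regret. Proofs are in Appendix A.

## 2. Debiased Exponential Weights

### 2.1 The Model

An episode has steps $h=0,\dots,H$. The state at step $h$ lies in a countable set $\mathcal S_h$. These sets are disjoint, and $\mathcal S_0=\{s_0\}$. There are $A$ actions, and we write $x=(s,a)$. No loss is charged at step 0, which can serve to generate an unknown initial distribution.

Loss functions $\ell_1,\dots,\ell_T$ with values in $[0,1]$ are fixed in advance. In episode $i$ the learner plays a policy $\pi_i$ and observes its trajectory and the losses along it. Let $q^\pi(s)$ and $q^\pi(x)$ be the probabilities that $\pi$ visits $s$ and $x$. Define
$$V_i(\pi)=\sum_xq^\pi(x)\ell_i(x),\qquad \mathrm{Reg}_T(\pi)=E\sum_{i=1}^T[V_i(\pi_i)-V_i(\pi)].$$

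**Assumption 1:** *There is a known finite set $\Phi$ of maps from state-action pairs into the unit ball of $\mathbb R^d$. For some unknown $\phi^*\in\Phi$ and unknown summable $\mu$, transitions from each step to the next satisfy $P(s'|x)=\phi^*(x)^\top\mu(s')$. Also $\|\sum_{s\in\mathcal S_h}g(s)\mu(s)\|\le\sqrt d$ for all $h\ge1$ and $g:\mathcal S_h\to[0,1]$.*

We first compete with a finite set $\Pi$ of deterministic Markov policies, allowing nonlinear losses.

**Assumption 2:** *There is a known finite set $\mathcal L$ of functions into $[-1,1]$ such that, for every $i$ and $h\ge1$, some $l\in\mathcal L$ is uniformly within $1/T$ of $\ell_i$ at step $h$.*

A *test* at step $h$ is a function $g:\mathcal S_h\to[-1,1]$. Let
$$m(\pi,g)=\sum_sq^\pi(s)g(s),\qquad \mu(g)=\sum_sg(s)\mu(s),$$
so that $\|\mu(g)\|\le2\sqrt d$. For a function $f$ of $x$, let $f^\pi(s)=f(s,\pi(s))$. Let $\psi_h(\pi)$ be the mean of $\phi^*$ at step $h-1$ under $\pi$. Then
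$$q^\pi(s)=\psi_h(\pi)^\top\mu(s)\quad(s\in\mathcal S_h),\qquad\|\psi_h(\pi)\|\le1.\tag{2.1}$$

Every nonempty compact set in a space of dimension at most $k$ contains a *spanner*: $k$ points, of which each member of the set is a linear combination with coefficients in $[-1,1]$. This follows from Cramer's rule for a basis of maximal volume (Awerbuch and Kleinberg, 2008). A spanner of $\{\psi_h(\pi):\pi\in\Pi\}$ shows that every $q^\pi$ is dominated on $\mathcal S_h$ by the same sum of $d$ probability distributions. Hence
$$\sum_{s\in\mathcal S_h}\bar q(s)\le d,\qquad\bar q(s):=\max_{\pi\in\Pi}q^\pi(s).\tag{2.2}$$

### 2.2 The Learner

Set
$$\Lambda=d\log(3dT)+\log(H|\Phi||\Pi||\mathcal L|),\qquad D=\lceil d\log_2(5T^3)\rceil+1,\qquad K=HD,$$
$$n=\lfloor T/(K+1)\rfloor,\quad B=Hd(D+1),\quad R=d(D+1)\max\{1,\sqrt{An/\Lambda}\},\quad\eta=\frac1{2HR}.$$
Group the episodes into $n$ rounds of $K+1$, and play any remaining episodes arbitrarily. The learner keeps a distribution $p_t$ on $\Pi$, with $p_1$ uniform. In round $t$ it does the following.

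1. From earlier rounds, compute widths $w_t(\pi)\in[1/T,3H]$ (Section 4) and regressors $z_{t,h}(\pi)\in\mathbb R^D$ (Section 5).
2. Compute weights $\alpha_t^\pi(\rho,s)\in[-R,R]$ for $\pi,\rho\in\Pi$ (Section 3).
3. Audit the regressors (Section 5). The outcome takes effect in the next round.
4. Play $K+1$ episodes with independent draws from $p_t$. Assign them to *folds* $0,\dots,K$ by an independent uniform permutation.
5. Update $p_t$ using the fold 0 episode, as follows.

From now on a subscript $t$ on $\pi$, $\ell$, or $V$ refers to the fold 0 episode of round $t$. Write $x_{t,h}=(s_{t,h},a_{t,h})$ for its trajectory. The update is
$$\hat V_t(\pi)=\sum_{h=1}^H\alpha_t^\pi(\pi_t,s_{t,h})\,\ell_t(x_{t,h}),\qquad b_t(\pi)=B\min\{1,18Dw_t(\pi)\},\tag{2.3}$$
$$p_{t+1}(\pi)\propto p_t(\pi)\exp\{-\eta[\hat V_t(\pi)-b_t(\pi)]\}.$$

All ties are broken by fixed rules. Until the proof of Theorem 6 we condition on the permutations, so that the $\ell_t$ are fixed. We write $E_t$ for expectation given the rounds before $t$.

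## 3. Orthogonality

### 3.1 The Moment Function

To motivate (2.3), fix a round, a step $h$, and a policy $\pi$. Suppose for the moment that known regressors satisfy $q^\rho(s)=z(\rho)^\top\nu(s)$ for all $\rho$ and some $\nu$. The expected loss of $\pi$ at step $h$ is then
$$\theta_0=\sum_sz(\pi)^\top\gamma_0(s),\qquad \gamma_0(s)=\nu(s)\ell^\pi(s).$$

Let $\rho$ be the policy played and let $Y(s)=1(s_h=s)\ell(x_h)$. If $\rho(s)=\pi(s)$ then $E[Y(s)|\rho]=z(\rho)^\top\gamma_0(s)$. Thus the first step $\gamma_0$ consists of one regression per state. Adding its influence function to the identifying moment gives a function of the form
$$\sum_sz(\pi)^\top\gamma(s)-\theta+\sum_s\alpha(\rho,s)\,[Y(s)-z(\rho)^\top\gamma(s)],\tag{3.1}$$
where $\alpha(\rho,s)=0$ unless $\rho(s)=\pi(s)$. The mean of (3.1) has zero derivative in $\gamma$ exactly when
$$\sum_\rho p(\rho)\alpha(\rho,s)z(\rho)=z(\pi)\quad\text{for all }s.\tag{3.2}$$

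Since (3.1) is affine in $\gamma$, it is then doubly robust, as in Section 7 of Chernozhukov et al. (2020). We may therefore set $\gamma=0$, which gives (2.3). This matters because $\gamma_0$ has a coefficient vector for every state and changes in every episode, so it cannot be estimated.

### 3.2 Automatic Choice of the Weights

The least squares solution of (3.2) can have a large absolute mean when $\pi$ is unlikely under $p$, and then it magnifies errors in $z$. We use a different solution.

Say that two policies are in the same *class* if they have the same value of $\lfloor\log_2(Tw_t)\rfloor$. They are in the same *cell* at $s$ if they also take the same action at $s$. Each state has at most
$$N=A[1+\log_2(3HT)]$$
cells. For $s\in\mathcal S_h$, let $r_t(\pi,s)$ be the minimum of $\max_\rho|\alpha(\rho)|$ over functions $\alpha$ that vanish outside the cell of $\pi$ and satisfy
$$\sum_\rho p_t(\rho)\alpha(\rho)z_{t,h}(\rho)=z_{t,h}(\pi),\qquad\sum_\rho p_t(\rho)|\alpha(\rho)|\le D.\tag{3.3}$$
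The choice $\alpha(\rho)=1(\rho=\pi)/p_t(\pi)$ is always feasible. Let $\chi_t(\pi,s)=1(r_t(\pi,s)\le R)$. Take $\alpha_t^\pi(\cdot,s)$ to be a minimizer when $\chi_t(\pi,s)=1$, and zero otherwise.

**Example 1:** In a contextual bandit all policies have the same state distribution. With a constant regressor and a single class, the minimizer is the reciprocal of the probability that action $\pi(s)$ is played at $s$. This is the weight used by Auer et al. (2002).

The next result shows that large weights are rarely needed, whatever the regressors are.

**Lemma 1:** *For all $t$, $s$, and $u>0$, $\ p_t\{\pi:r_t(\pi,s)>u\}\le ND/u$.*

Define the trimmed value, the bias, and the signed weights by
$$V_t^\circ(\pi)=\sum_{h=1}^H\sum_{s\in\mathcal S_h}\chi_t(\pi,s)q^\pi(s)\ell_t^\pi(s),\qquad\Delta_t(\pi)=E_t\hat V_t(\pi)-V_t^\circ(\pi),$$
$$\lambda_{t,s}^\pi(\rho)=p_t(\rho)\alpha_t^\pi(\rho,s)-\chi_t(\pi,s)1(\rho=\pi).$$
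We write $\langle p,f\rangle=\sum_\pi p(\pi)f(\pi)$.

**Lemma 2:** *If Assumption 1 holds then for every $t$:*

*i) $V_t^\circ\le V_t$ and $\langle p_t,V_t-V_t^\circ\rangle\le HdND/R$;*

*ii) $E_t\langle p_t,\hat V_t^2\rangle\le H^2dD(1+ND\log R)$;*

*iii) for every $\pi$, $|\Delta_t(\pi)|\le B$ and*
$$\Delta_t(\pi)=\sum_{h=1}^H\sum_{s\in\mathcal S_h}\ell_t^\pi(s)\sum_\rho\lambda_{t,s}^\pi(\rho)q^\rho(s).\tag{3.4}$$

## 4. First Step Estimation

The regressors will be estimated means of tests. Let $\mathcal F$ consist of the functions $\phi(x)^\top v$, clipped to $[-1,1]$, with $\phi\in\Phi$ and $\|v\|\le2\sqrt d$. This class is symmetric and has a $1/T$ net in the uniform norm of size at most $|\Phi|(1+4\sqrt dT)^d$. For every test $g$, the function $Pg(x)=\sum_sP(s|x)g(s)$ agrees at the preceding step with a member of $\mathcal F$.

Let $\beta=C_0\Lambda$, where $C_0$ is a sufficiently large absolute constant. Write $(x_{\tau,j}^k,s_{\tau,j+1}^k)$ for the transition at step $j$ in fold $k$ of round $\tau$. For a test $g$ at step $j+1$, let $\mathcal R_t^k(g)$ be the set of $f\in\mathcal F$ for which
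$$\sum_{\tau<t}[f(x_{\tau,j}^k)-g(s_{\tau,j+1}^k)]^2$$
is within $\beta$ of its infimum over $\mathcal F$.

For a policy $\pi$ and a test $g$ at step $h$, a *chain* is a sequence with
$$g_h=g,\qquad f_j\in\mathcal R_t^k(g_{j+1}),\qquad g_j=f_j^\pi\ \text{ on }\mathcal S_j\qquad(j=h-1,\dots,0).$$
Let $\hat m_t^k(\pi,g)$ be the supremum of $g_0(s_0)$ over chains. When $h=0$ it equals $g(s_0)$.

We need one error bound that applies to all the tests used but is computed from fold 0 alone. Define
$$\mathcal N_{t,j}=\Big\{\frac{f-f'}2:\ f,f'\in\mathcal F,\ \sum_{\tau<t}(f-f')^2(x_{\tau,j}^0)\le7\beta\Big\},$$
$$w_t(\pi)=\frac1T+2\sum_{j=0}^{H-1}\sup_{e\in\mathcal N_{t,j}}\hat m_t^0(\pi,e^\pi),\tag{4.1}$$
where $e^\pi$ is regarded as a test at step $j$. The zero chain is admissible for $e=0$, so each supremum lies in $[0,1]$.

## 5. Cross-Fit Selection of the Regressors

Call a test *simple* if it has the form $(f^\pi-f'^\pi)/2$ with $f,f'\in\mathcal F$ and $\pi\in\Pi$. Regressors that explain the means of all simple tests need not make (3.4) small, because the weights are not simple functions of $s$. They depend on the entire distribution $p_t$. We therefore check the regressors against tests built from the weights, using a fold that played no part in constructing them.

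The learner keeps a list of *core tests*, initially empty. The $k$th test added is attached to fold $k$. The coordinates of $z_{t,h}(\pi)$ are the estimates $\hat m_t^k(\pi,g)$ for the core tests $g$ at step $h$, each computed from its own fold. Unused coordinates are zero.

To define the *audit tests* of round $t$, fix $h\ge1$, $\pi\in\Pi$, and $\phi\in\Phi$. For each coordinate $\phi_j$ of $\phi$, let
$$y_j(\rho)=\hat m_t^0(\rho,\phi_j^\rho),$$
with the test taken at step $h-1$. Thus $y(\rho)\in\mathbb R^d$ estimates $\psi_h(\rho)$ when $\phi=\phi^*$. Let $\mathcal B$ be the set of $\lambda\in\mathbb R^\Pi$ that vanish outside the class of $\pi$ and satisfy
$$\sum_\rho|\lambda(\rho)|\le D+1,\qquad\sum_\rho\lambda(\rho)z_{t,h}(\rho)=0.$$
By (3.3), $\lambda_{t,s}^\pi\in\mathcal B$ for every $s\in\mathcal S_h$.

Choose $\lambda_1,\dots,\lambda_d\in\mathcal B$ whose images form a spanner of $\{\sum_\rho\lambda(\rho)y(\rho):\lambda\in\mathcal B\}$. There are then $\kappa_j(s)\in[-1,1]$ with
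$$\sum_\rho\lambda_{t,s}^\pi(\rho)y(\rho)=\sum_{j=1}^d\kappa_j(s)\sum_\rho\lambda_j(\rho)y(\rho).\tag{5.1}$$
The audit tests are the functions $s\mapsto l^\pi(s)\kappa_j(s)$, indexed by $(h,\pi,\phi,l,j)$ with $l\in\mathcal L$. They are bounded by one, although the weights can be of order $\sqrt T$.

Let $k\ge1$ be the first fold to which no core test is attached. An audit test $g$ at step $h$ *passes* if there is $c\in\mathbb R^D$ with $\|c\|\le1$ such that
$$|\hat m_t^k(\rho,g)-c^\top z_{t,h}(\rho)|\le(2+\sqrt D)\,w_t(\rho)\quad\text{for all }\rho\in\Pi.\tag{5.2}$$
If some audit test fails, the first such test becomes a core test and is attached to fold $k$. Auditing stops if any step acquires $D$ core tests. This completes the definition of the learner.

## 6. Regret Theory

The first result shows that the widths are valid for every estimate the learner uses and are small on average.

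**Lemma 3:** *If Assumption 1 holds then there is an event $\mathcal G$ of probability at least $1-1/T$ on which:*

*i) $|\hat m_t^k(\pi,g)-m(\pi,g)|\le w_t(\pi)$ for all $t$, $k$, and $\pi$, whenever $g$ is simple, is audited on fold $k$ in round $t$, or was attached to fold $k$ before round $t$;*

*ii) $\sum_{t\le n}\langle p_t,w_t\rangle\le W:=1+2H^2\big(4dA+\sqrt{8\beta dAn\log n}\big)$.*

Low rank limits how often the audit can fail.

**Lemma 4:** *On $\mathcal G$, each step acquires fewer than $D$ core tests. Hence auditing never stops, and fewer than $K$ rounds contain a failure.*

In all other rounds the bonus covers the bias, however small the probability of the policy being evaluated.

**Theorem 5:** *If Assumptions 1 and 2 hold then on $\mathcal G$, in every round in which all audit tests pass,*
$$|\Delta_t(\pi)|\le b_t(\pi)\quad\text{for all }\pi\in\Pi.$$

Together with Lemma 2 these results give the regret bound. Here $\tilde O$ omits absolute constants and powers of $\log(3dAHT)$.

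**Theorem 6:** *If Assumptions 1 and 2 hold then for every $T$,*
$$\max_{\pi\in\Pi}\mathrm{Reg}_T(\pi)=\tilde O\Big(d^4H^{7/2}\sqrt{AT\,[d+\log(|\Phi||\Pi||\mathcal L|)]}\Big).$$

The problem of Liu, Mhammedi, Wei, and Zimmert (2024) is the following special case.

**Corollary 7:** *Suppose that Assumption 1 holds and that $\ell_i(x)=\phi^*(x)^\top\xi_{i,h}$ at each step $h\ge1$, with $\|\xi_{i,h}\|\le\sqrt d$. Then there is a learner, using no information on $\mu$, for which*
$$\sup_\pi\mathrm{Reg}_T(\pi)=\tilde O\Big(d^4H^{7/2}\sqrt{AT\,(dH+\log|\Phi|)}\Big),$$
*where the supremum is over all policies.*

**Example 2:** Suppose that $\phi^*$ consists of $d$ unknown members of a dictionary of $M$ functions, normalized as in Assumption 1. Then $\log|\Phi|\le d\log M$, and the regret is $\tilde O\big(d^{9/2}H^{7/2}\sqrt{AT(H+\log M)}\big)$.

**Example 3:** In a block MDP, an unknown decoder from a finite class maps each state to one of $S$ latent states. Let the features indicate the latent state and the action, so that $d=SA$. Corollary 7 gives $\sqrt T$ regret for adversarial losses on latent states and actions, whatever the distribution of states given the latent state.

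The class $\mathcal L$ is needed only for the audit. When the transition features are known, the losses can be unrestricted.

**Corollary 8:** *If Assumption 1 holds with $|\Phi|=1$, there is a learner whose regret against $\Pi$ is $\tilde O\big(d^4H^{7/2}\sqrt{AT(d+\log|\Pi|)}\big)$ for arbitrary losses in $[0,1]$.*

## Appendix A: Proofs

**Proof of Lemma 1:** Fix a cell at $s\in\mathcal S_h$. Let $U$ be the set of its policies with $r_t(\pi,s)>u$, and suppose that $U$ is nonempty. Let $\nu$ be $p_t$ conditioned on $U$. Let $\mathcal V$ be the space of functions $\rho\mapsto v^\top z_{t,h}(\rho)$ on $U$, with the norm of $L_1(\nu)$.

The unit ball of $\mathcal V$ has a spanner $f_1,\dots,f_D$. The $\nu$-mean of $\sum_j|f_j|$ is at most $D$, so $\sum_j|f_j(\pi)|\le D$ for some $\pi\in U$. For this $\pi$,
$$|f(\pi)|\le D\|f\|_{L_1(\nu)}\quad\text{for all }f\in\mathcal V.$$
By the Hahn–Banach theorem, evaluation at $\pi$ extends to a functional on $L_1(\nu)$ of norm at most $D$. So there is a function $a$ on $U$ with $|a|\le D$ and $\sum_\rho\nu(\rho)a(\rho)z_{t,h}(\rho)=z_{t,h}(\pi)$.

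Then $\alpha=a1_U/p_t(U)$ satisfies (3.3), so $u<r_t(\pi,s)\le D/p_t(U)$. Summing $p_t(U)\le D/u$ over the cells gives the result. *Q.E.D.*

**Proof of Lemma 2:** Losses are nonnegative, so $V_t^\circ\le V_t$. By Lemma 1 and (2.2),
$$\langle p_t,V_t-V_t^\circ\rangle\le\sum_h\sum_{s\in\mathcal S_h}\bar q(s)\,p_t\{\pi:r_t(\pi,s)>R\}\le HdND/R.$$

For ii), (3.3) gives $\sum_\rho p_t(\rho)\alpha_t^\pi(\rho,s)^2\le Dr_t(\pi,s)\chi_t(\pi,s)$. Lemma 1 gives
$$\sum_\pi p_t(\pi)r_t(\pi,s)\chi_t(\pi,s)\le\int_0^R\min\{1,ND/u\}\,du\le1+ND\log R.$$
By the Cauchy–Schwarz inequality,
$$E_t\hat V_t(\pi)^2\le H\sum_h\sum_{s\in\mathcal S_h}\sum_\rho p_t(\rho)q^\rho(s)\alpha_t^\pi(\rho,s)^2.$$
Now use $q^\rho\le\bar q$, average over $\pi$, and apply (2.2).

Equation (3.4) holds because $\alpha_t^\pi(\rho,s)\ne0$ implies $\rho(s)=\pi(s)$. Its innermost sum is at most $(D+1)\bar q(s)$ in absolute value, so $|\Delta_t(\pi)|\le B$. *Q.E.D.*

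**Proof of Lemma 3:** Let $q_\tau=\sum_\pi p_\tau(\pi)q^\pi$ and $\sigma_t=\sum_{\tau<t}q_\tau$. Let $\|e\|_{t,j}^2=\sum_x\sigma_t(x)e(x)^2$, with the sum over step $j$.

*Concentration.* For the transition $(x,s')$ at step $j$ in fold $k$ of round $\tau$, consider variables of either form
$$Z_\tau=[f(x)-g(s')]^2-[Pg(x)-g(s')]^2\qquad\text{or}\qquad Z_\tau=[f(x)-f'(x)]^2.$$
Let $v_\tau$ be the mean of $Z_\tau$ when $x\sim q_\tau$, $s'\sim P(\cdot|x)$, and the functions are held fixed. Then $\sum_{\tau<t}v_\tau$ equals $\|f-Pg\|_{t,j}^2$ or $\|f-f'\|_{t,j}^2$, respectively. In both cases $|Z_\tau|\le4$ and the second moment is at most $16v_\tau$. Therefore
$$E\exp\{\pm(Z_\tau-v_\tau)/32\}\le\exp\{v_\tau/64\}.$$

Suppose that the functions are determined before the trajectories in a given range of rounds are drawn. Iterating this bound and applying Markov's inequality shows that, with probability at least $1-2\delta$,
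$$\Big|\sum(Z_\tau-v_\tau)\Big|\le\frac12\sum v_\tau+32\log(1/\delta).$$
Moving the functions by $1/T$ changes $Z_\tau$ and $v_\tau$ by at most $16/T$. So passing from a net of $\mathcal F$ to all of $\mathcal F$ adds at most 40 to the right side.

We use this bound in three groups of cases. After passing to the net they number $\exp\{O(\Lambda)\}$. Hence for large $C_0$, with probability at least $1-1/T$, all of them satisfy
$$\Big|\sum(Z_\tau-v_\tau)\Big|\le\frac12\sum v_\tau+\frac\beta2.\tag{A.1}$$
This event is $\mathcal G$. In each group $f$ and $f'$ range over $\mathcal F$.

(a) The sum is over $\tau<t$, the fold is arbitrary, and $g$ is simple.

(b) The sum is over $t_0\le\tau<t$, the fold is arbitrary, and $g$ is an audit test of round $t_0$. Such a test is determined before round $t_0$ is played.

(c) The sum is over $\tau<t$ in fold $k$, and $g$ is audited on fold $k$ in round $t$.

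Group (c) uses cross-fitting. Generate each trajectory from $p_\tau$ and its own independent random seed. Fix $k\ge1$, and run on the same seeds a modified learner that declares every audit on fold $k$ to be passed. This learner never reads fold $k$. Its distributions $p_\tau$ and its audit tests, in all rounds, are functions of the seeds of the other folds. Conditional on those seeds, its tests are fixed and its fold $k$ trajectories are independent with the required laws.

Thus (A.1) applies in the modified run to every round and every index of an audit test. The two runs have the same distributions, audit tests, and past trajectories up to and including the first audit that fails on fold $k$. This covers every case in (c).

If $g$ was attached to fold $k$ in round $t_0<t$, add (c) for round $t_0$ to (b). So on $\mathcal G$, for every test listed in i), inequality (A.1) holds over $\tau<t$ with $\beta$ in place of $\beta/2$.

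*Validity of the widths.* For such a test, $\sum Z_\tau\ge-\beta$ for every $f$, so $Pg\in\mathcal R_t^k(g)$. If $f\in\mathcal R_t^k(g)$ then $\sum Z_\tau\le\beta$, which gives $\|f-Pg\|_{t,j}^2\le4\beta$. The second form of (A.1), on fold 0, then gives $(f-Pg)/2\in\mathcal N_{t,j}$. It also gives $\|e\|_{t,j}^2\le4\beta$ for all $e\in\mathcal N_{t,j}$.

Every $g_j$ with $j<h$ in a chain is simple, so these facts apply along the whole chain. In particular $f_j=Pg_{j+1}$ defines a chain, and hence $\hat m_t^k(\pi,g)\ge m(\pi,g)$. For any chain, telescoping gives
$$g_0(s_0)-m(\pi,g)=\sum_{j<h}m\big(\pi,(f_j-Pg_{j+1})^\pi\big).\tag{A.2}$$
The $j$th term is at most $2\sup_{e\in\mathcal N_{t,j}}m(\pi,e^\pi)$, which is at most $2\sup_{e\in\mathcal N_{t,j}}\hat m_t^0(\pi,e^\pi)$. This proves i).

*Sum of the widths.* Let $\omega_{t,j}(\pi)$ be the supremum of $\sum_xq^\pi(x)|e(x)|$ over functions at step $j$ with $|e|\le2$ and $\|e\|_{t,j}^2\le4\beta$. By (A.2) and (4.1),
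$$w_t\le1/T+2H\sum_{j<H}\omega_{t,j}.$$

Fix $j$ and ignore states with $\bar q(s)=0$. Call $x=(s,a)$ *covered* in round $t$ if $\sigma_t(x)\ge\bar q(s)$. By the Cauchy–Schwarz inequality,
$$\omega_{t,j}(\pi)\le2\sum_{x\text{ not covered}}q^\pi(x)+\Big(4\beta\sum_{x\text{ covered}}\frac{\bar q(s)q^\pi(x)}{\sigma_t(x)}\Big)^{1/2}.$$

For each $x$, the sum of $q_t(x)$ over the rounds in which $x$ is not covered is at most $2\bar q(s)$. In the other rounds $q_t(x)\le\sigma_t(x)$, so
$$q_t(x)/\sigma_t(x)\le2\log[\sigma_{t+1}(x)/\sigma_t(x)].$$
These terms sum to at most $2\log n$. Also $\sum_x\bar q(s)\le dA$. Averaging over $p_t$ and using Jensen's inequality gives
$$\sum_t\langle p_t,\omega_{t,j}\rangle\le4dA+\sqrt{8\beta dAn\log n},$$
and ii) follows. *Q.E.D.*

**Proof of Lemma 4:** Let $g_1,g_2,\dots$ be the current core tests at step $h$, and let
$$\Sigma=T^{-2}I+\sum_j\mu(g_j)\mu(g_j)^\top.$$
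Suppose that an audit test $g$ at step $h$ has $\mu(g)^\top\Sigma^{-1}\mu(g)\le1$. Set $c_j=\mu(g_j)^\top\Sigma^{-1}\mu(g)$ and $\zeta=T^{-2}\Sigma^{-1}\mu(g)$. Then
$$\mu(g)=\sum_jc_j\mu(g_j)+\zeta,\qquad\|c\|^2+T^2\|\zeta\|^2=\mu(g)^\top\Sigma^{-1}\mu(g)\le1.$$
By (2.1), $|m(\rho,g)-\sum_jc_jm(\rho,g_j)|\le1/T\le w_t(\rho)$. By Lemma 3 i), replacing the means by their estimates adds at most $(1+\sqrt D)w_t(\rho)$. So $g$ passes.

Each new core test at step $h$ therefore has $\mu(g)^\top\Sigma^{-1}\mu(g)>1$ and at least doubles $\det\Sigma$. After $k\le T$ additions, bounding the determinant by the trace gives
$$2^k\le\det(T^2\Sigma)\le(1+4kT^2)^d\le(5T^3)^d.$$
Hence $k<D$. *Q.E.D.*

**Proof of Theorem 5:** Fix $t$, $\pi$, and $h$. Write $\lambda_s=\lambda_{t,s}^\pi$ and $w=2w_t(\pi)$. Every policy in the class of $\pi$ has width at most $w$.

Consider the construction of Section 5 for $\phi=\phi^*$ and for the $l\in\mathcal L$ given by Assumption 2. Let $g_j=l^\pi\kappa_j$ be its audit tests. The coordinates of $\phi^*$ yield simple tests, so Lemma 3 gives $\|y(\rho)-\psi_h(\rho)\|_\infty\le w$ on the class of $\pi$.

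By (2.1), the contribution of step $h$ to (3.4) is
$$\sum_s\ell_t^\pi(s)\,\mu(s)^\top\sum_\rho\lambda_s(\rho)\psi_h(\rho).$$
We make four replacements in this expression.

First, replace $\ell_t$ by $l$. By (2.2) the change is at most $d(D+1)/T\le d(D+1)w$.

Second, replace $\psi_h$ by $y$. Each of the $d$ coordinates of $\mu$ is then integrated against an error function bounded by $(D+1)w$. The change is at most $2d^{3/2}(D+1)w$. By (5.1) the expression now equals
$$\sum_{j=1}^d\sum_\rho\lambda_j(\rho)\,y(\rho)^\top\mu(g_j).$$

Third, replace $y(\rho)^\top\mu(g_j)$ by $\psi_h(\rho)^\top\mu(g_j)=m(\rho,g_j)$. The change is at most $2d^2(D+1)w$.

Fourth, replace $m(\rho,g_j)$ by $c_j^\top z_{t,h}(\rho)$, where $c_j$ is the vector in (5.2) for $g_j$. By (5.2) and Lemma 3 the change is at most $d(D+1)(3+\sqrt D)w$.

The resulting expression is zero, because each $\lambda_j\in\mathcal B$. Since $d\le D$, the four changes total at most
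$$d(D+1)(4+2\sqrt d+2d+\sqrt D)\,w\le9d(D+1)Dw.$$
Summing over $h$ gives $|\Delta_t(\pi)|\le18BDw_t(\pi)$. Lemma 2 also gives $|\Delta_t(\pi)|\le B$. *Q.E.D.*

**Proof of Theorem 6:** If $n<\Lambda+dA$ then $T=O(K(\Lambda+dA))$, and the trivial bound $HT$ suffices. So suppose that $n\ge\Lambda+dA$.

Fix $\pi\in\Pi$. Every episode of round $t$ uses a draw from $p_t$. The position of the fold 0 episode is uniform and independent of $p_t$. Hence
$$\mathrm{Reg}_T(\pi)\le HK+(K+1)\,E\sum_{t\le n}[\langle p_t,V_t\rangle-V_t(\pi)].\tag{A.3}$$
We bound the last expectation conditional on the permutations.

Let $L_t=\hat V_t-b_t$. Since $|\hat V_t|\le HR$ and $b_t\le B\le HR$, we have $\eta|L_t|\le1$. Using $e^{-y}\le1-y+y^2$ on $[-1,1]$,
$$-\log|\Pi|-\eta\sum_tL_t(\pi)\le\sum_t\log\langle p_t,e^{-\eta L_t}\rangle\le\sum_t\langle p_t,-\eta L_t+\eta^2L_t^2\rangle.$$
Also $\eta L_t^2\le2\eta\hat V_t^2+b_t$. Therefore
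$$\sum_t[\langle p_t,L_t\rangle-L_t(\pi)]\le\frac\Lambda\eta+\sum_t\langle p_t,2\eta\hat V_t^2+b_t\rangle.\tag{A.4}$$

By the definition of $\Delta_t$,
$$\langle p_t,V_t^\circ\rangle-V_t^\circ(\pi)=E_t[\langle p_t,L_t\rangle-L_t(\pi)]+\langle p_t,b_t-\Delta_t\rangle+[\Delta_t(\pi)-b_t(\pi)].$$
When Theorem 5 applies, the last two terms total at most $2\langle p_t,b_t\rangle$. Otherwise they exceed this by at most $2B$. By Lemmas 3 and 4 the expected number of exceptional rounds is at most $K+1$. Lemma 3 also gives
$$E\sum_t\langle p_t,b_t\rangle\le18BDW+B.$$

Combining these facts with (A.4) and Lemma 2,
$$E\sum_t[\langle p_t,V_t\rangle-V_t(\pi)]\le2HR\Lambda+\frac{nHdD(1+N+ND\log R)}R+54BDW+B(2K+5).$$

Here $R=d(D+1)\sqrt{An/\Lambda}$, $D=\tilde O(d)$, and $N=\tilde O(A)$. So the first two terms are $\tilde O(Hd^2\sqrt{An\Lambda})$. Since $dA\le n$ we have $W=\tilde O(H^2\sqrt{dAn\Lambda})$, so the last two terms are $\tilde O(H^3d^{7/2}\sqrt{An\Lambda})$. The conclusion follows from (A.3), because $(K+1)\sqrt n\le\sqrt{(K+1)T}$ and $K=\tilde O(Hd)$. *Q.E.D.*

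**Proof of Corollary 7:** A $1/T$ net of $\mathcal F$ serves as $\mathcal L$. The best policy in hindsight is optimal for the average loss $T^{-1}\sum_i\ell_i$. Its action value function at step $h$ is $\phi^*(x)^\top v_h$ for some $v_h$ with $\|v_h\|\le3H\sqrt d$.

Let $\Pi$ consist of the policies that minimize $\phi(s,a)^\top\tilde v_h$ over $a$ at each step $h$. Here $\phi\in\Phi$, and each $\tilde v_h$ lies in a $1/T$ net of the ball of radius $3H\sqrt d$. Then
$$\log|\Pi|\le\log|\Phi|+d(H+1)\log(1+6H\sqrt dT).$$
Some member of $\Pi$ takes, at every state, an action whose optimal value is within $2/T$ of the minimum. By telescoping over steps, its total loss over the $T$ episodes exceeds the best by at most $2(H+1)$. Apply Theorem 6. *Q.E.D.*

**Proof of Corollary 8:** Omit the audit and take $|\mathcal L|=1$ in $\Lambda$. Let $z_{t,h}$ be the vector $y$ of Section 5 for $\phi^*$, padded with zeros. Lemmas 1 and 2 are unchanged, and Lemma 3 holds for simple tests.

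By (3.3), $\sum_\rho\lambda_{t,s}^\pi(\rho)y(\rho)=0$ for every $s$. So the second replacement in the proof of Theorem 5, made with $\ell_t$ itself, already reduces the bias to zero. Hence $|\Delta_t|\le b_t$ in every round on $\mathcal G$, and the proof of Theorem 6 applies. *Q.E.D.*
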